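\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ag}{ag}
\newcommand{\res}{\!\upharpoonright\!}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathscr C}}
\def\Ba{{\mathscr N}}

\title[$\Sigma^1_2$ forms of $2^{\aleph_0}\leq\aleph_{n+1}$]{$\Sigma^1_2$ forms of the bounds $2^{\aleph_0}\leq\aleph_{n+1}$, and their sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T\"ornquist and Weiss showed that the $\Sigma^1_2$ forms of several equivalents of CH hold exactly when $\R\subseteq L$. We study the corresponding equivalents of $2^{\aleph_0}\leq\aleph_{n+1}$. The $\Sigma^1_2$ statement about differentiable Peano functions holds exactly when the constructibility degrees have breadth at most $n$. We prove that this is consistent with $2^{\aleph_0}=\aleph_{n+1}$ for every $n$, which answers a question of Andretta and Notaro. The same equivalence for clouds is true if there is a $\Sigma^1_2$ transcendence basis, and consistently false for every $n\geq1$.
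\end{abstract}

\maketitle

\section{Introduction}

Several classical equivalents of the Continuum Hypothesis are the first members of infinite families. By work of Sierpi\'nski and Kuratowski \cite{kur}, the inequality $2^{\aleph_0}\leq\aleph_{n+1}$ holds if and only if $\R^{n+2}$ is the union of $n+2$ sets, the $i$th of which meets each line parallel to the $i$th axis in a countable set. Cicho\'n and Morayne \cite{cm} characterized the same inequality by the existence of surjections $\R^{n+1}\to\R^{n+1+m}$ with $n+1$ differentiable coordinates at each point. Komj\'ath \cite{kom} and Schmerl \cite{sch03} showed that it holds if and only if $n+3$ clouds cover the plane. Here a \emph{cloud} with \emph{centre} $a$ is a subset of $\R^2$ whose intersection with each line through $a$ is finite.

T\"ornquist and Weiss \cite[Theorem 1.1]{tw} proved that for $n=0$ (and $m=1$) each of these statements becomes equivalent to $\R\subseteq L$ when the witnesses are required to be $\Sigma^1_2$. Steila \cite{st} added some algebraic statements to their list. The step to arbitrary $n$ was taken, for the Sierpi\'nski coverings, by Andretta and Notaro \cite{an}. They found that $\R\subseteq L$ must be replaced by statement (1) below, which says that the constructibility degrees have \emph{breadth} at most $n$. Our first theorem extends their list.

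\begin{theorem}\label{t.main}
For all $n\geq0$ and $m\geq1$ the following are equivalent:
\begin{enumerate}
\item Among any $n+1$ reals, one is constructible from the others.
\item $\R^{n+2}$ is the union of $\Sigma^1_2$ sets $A_0,\ldots,A_{n+1}$ such that each line parallel to the $i$th axis meets $A_i$ in a countable set.
\item $\R^{n+3}$ is the union of $\Sigma^1_2$ sets $A_0,\ldots,A_{n+2}$ such that each line parallel to the $i$th axis meets $A_i$ in a finite set.
\item There is a total $\Sigma^1_2$ function $h:\R^{n+1}\times\omega\to\R$ such that every non-empty finite $F\subseteq\R$ is contained in $\{h(s,k):k\in\omega\}$ for some $s\in F^{n+1}$.
\item There is a $\Sigma^1_2$ surjection $f:\R^{n+1}\to\R^{n+1+m}$ such that at each point at least $n+1$ coordinates of $f$ are differentiable.
\end{enumerate}
They are implied by the next statement, and they are equivalent to it if there is a $\Sigma^1_2$ transcendence basis for $\R$ over $\Q$:
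\begin{enumerate}
\item[(6)] The plane is the union of $n+3$ $\Sigma^1_2$ clouds with centres in $L$.
\end{enumerate}
\end{theorem}

The equivalence of (1), (2) and (3) is the main theorem of \cite{an}. Clouds are also discussed there, and we claim no novelty for the easy implication (6)$\implies$(1). Since $\R\subseteq L$ yields a $\Sigma^1_2$ transcendence basis \cite{st}, the extra hypothesis is not needed when $n=0$.

Statements (1)--(6) imply $2^{\aleph_0}\leq\aleph_{n+1}$, but definability might conceivably impose a much smaller bound. The bound is attained in $L$ for $n=0$, and for $n=1$ the iterated Sacks model satisfies (1) and $2^{\aleph_0}=\aleph_2$. Andretta and Notaro \cite[\S\S3 and 5]{an} left open whether (1) is consistent with $2^{\aleph_0}=\aleph_{n+1}$ when $n>1$. Our principal result is that it is.

\begin{theorem}\label{t.sharp}
For every $n$ there is a cardinal preserving generic extension of $L$ in which (1)--(5) hold and $2^{\aleph_0}=\aleph_{n+1}$.
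\end{theorem}

We also show that $n=0$ is the only case in which (6) follows from (1) without a further hypothesis.

\begin{theorem}\label{t.noclouds}
For every $n\geq1$ there is a generic extension of $L$ in which (1)--(5) hold, but the plane is not the union of $n+3$ ordinal definable clouds with centres in $L$. If $n\geq 3$, then in this extension some point belongs to no $\Sigma^1_2$ cloud with centre in $L$.
\end{theorem}

Theorem \ref{t.sharp} comes from a general result, Theorem \ref{t.degrees}, which realizes certain uncountable semilattices, not necessarily distributive, as the constructibility degrees. The forcing combines two known devices. One is the representation of lattices by finite tables with interpolants, used for countable initial segments of degrees by Lerman \cite{ler} and Adamowicz \cite{ada}. The other is Kanovei's treatment of Sacks iterations by compact sets of sequences of reals \cite{kan}. We require each condition to contain a copy of \emph{every} finite table over its support. This allows us to enlarge supports and to amalgamate conditions, and amalgamation is what preserves the cardinals above $\aleph_1$.

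\section{Definitions and preliminaries}

\subsection{Definability}
Pointclasses are lightface unless parameters are mentioned. A function is $\Sigma^1_2$ if its graph is, and the graph of a total $\Sigma^1_2$ function is $\Delta^1_2$. Reals and finite or countable sequences of reals are coded by subsets of $\omega$ in the usual way. Two reals $x,y$ have the same \emph{degree} if $L[x]=L[y]$.

We use three standard facts from \cite[Ch.~25]{jech}: Shoenfield's absoluteness theorem; that a set of reals which is $\Sigma_1$ over the hereditarily countable sets is $\Sigma^1_2$; and the consequence of the Mansfield--Solovay theorem that a countable $\Sigma^1_2(a)$ set is contained in $L[a]$. We also use Mycielski's theorems \cite{my64,my67}: given sets $Z_k\subseteq\R^k$ for $k\geq 1$, all meagre or all null, there is a perfect $P\subseteq\R$ such that no $k$-tuple of distinct points of $P$ lies in $Z_k$.

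Compact sets and continuous maps of $L$ are reinterpreted in generic extensions without comment. Say that $f$ \emph{factors through} $\pi$ on $X$ if $\pi(x)=\pi(x')$ implies $f(x)=f(x')$ for $x,x'\in X$. Suppose this holds in $L$, where $X$ is compact metrizable and $f,\pi$ are continuous maps into Polish spaces. Then $f=k\circ\pi$ for a continuous $k\in L$, so in any extension
\begin{equation}\label{eq.factor}
f(x)\in L[\pi(x)]\quad\text{for all }x\in X.
\end{equation}

\subsection{Coverings and breadth}
We need the counting argument of \cite{tw,an} with constructible parameters.

\begin{lemma}\label{l.count}
If (2) or (3) holds for sets which are $\Sigma^1_2$ in a constructible real, then (1) holds.
\end{lemma}

\begin{proof}
If the $A_i$ are as in (3), then the sets $\{x:(\exists q\in\Q)\,(x,q)\in A_i\}$, $i\leq n+1$, are as in (2). So let $A_0,\ldots,A_{n+1}$ be as in (2), and suppose that (1) fails.

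There are reals $b_0,\ldots,b_n$ and an uncountable $W\subseteq\R$ such that $b_i\notin L[w,(b_j)_{j\neq i}]$ for all $i\leq n$ and $w\in W$. Indeed, if $\R\cap L$ is uncountable, take it for $W$ and take a counterexample to (1). Otherwise Mycielski's theorem gives a perfect set, any finitely many points of which are mutually Cohen generic over $L$. Let the $b_i$ be distinct points of it and let $W$ be the rest.

Choose $w\in W$ with $(b_0,\ldots,b_n,w)\notin A_{n+1}$. This point lies in some $A_i$ with $i\leq n$. Then $b_i$ belongs to a countable set which is $\Sigma^1_2$ in a real of $L[w,(b_j)_{j\neq i}]$, contradicting the Mansfield--Solovay theorem.
\end{proof}

\subsection{Hulls}
For $F\subseteq\R$ and an ordinal $\alpha$, let $\langle F\rangle_\alpha$ be the least set of reals $Z\supseteq F$ such that $\R\cap L_\beta[z]\subseteq Z$ for all $\beta<\alpha$ and all $z\in Z^{<\omega}$. For each $\alpha$ this is a closure operator. For finite $F$, the sets $\langle F\rangle_\alpha$ increase continuously from $\langle F\rangle_0=F$ to $\R\cap L[F]$, which is reached at stage $\omega_1^{L[F]}$. Before that stage they are countable in $L[F]$. The definition is absolute for transitive models of $\mathrm{ZF}^-$.

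\section{Results}

Throughout, (1)--(6) refer to the statements in Theorem \ref{t.main}.

\subsection{The Sierpi\'nski--Kuratowski coverings}
The coverings in \cite{an} are defined by enumerating the predecessors of a real $w$ in $L[z]$, which is possible only when $w\in L[z]$. To build a Peano function we need enumerations which are defined everywhere, and this is the point of (4).

\begin{theorem}\label{t.hull}
Statements (1), (2), (3) and (4) are equivalent.
\end{theorem}

\begin{proof}
(1)$\implies$(4). For $s\in\R^{n+1}$ let $\rho(s)$ be the least $\alpha$ such that $s_i\in\langle\{s_j:j\neq i\}\rangle_\alpha$ for some $i$. By (1) it exists, and it is countable in $L[s]$. Let $h(s,\cdot)$ be the $<_{L[s]}$-least surjection of $\omega$ onto $\langle\{s_0,\ldots,s_n\}\rangle_{\rho(s)}$. Then $h(s,k)=y$ holds if and only if it holds in some countable $L_\delta[s]\models\mathrm{ZF}^-$, so $h$ is $\Sigma^1_2$.

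Let $F$ be finite and non-empty. By repeated use of (1), there is a least $\alpha$ such that $F\subseteq\langle E\rangle_\alpha$ for some $E\subseteq F$ with $|E|\leq n$. If $\alpha=0$, any $s$ listing $F$ will do. Otherwise $\alpha=\beta+1$, by continuity. Among the witnesses $E$ for $\alpha$, choose one for which $F\cap\langle E\rangle_\beta$ is as large as possible, and pick $w\in F\setminus\langle E\rangle_\beta$. Then $|E|=n$, as otherwise $E\cup\{w\}$ would be a better witness.

Let $s$ list $E\cup\{w\}$. If $\rho(s)\leq\beta$, then some $x\in E$ lies in $\langle E'\rangle_\beta$, where $E'=(E\setminus\{x\})\cup\{w\}$. So $\langle E'\rangle_\beta$ contains $E$ and $w$, and $E'$ is a better witness. Hence $\rho(s)\geq\alpha$, and $F$ is contained in the range of $h(s,\cdot)$.

(4)$\implies$(2). Put $x$ in $A_i$ if $x_i$ is a value of $h(s,\cdot)$ for some $s$ formed from the coordinates with index other than $i$.

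(4)$\implies$(3). Put $x$ in $A_i$ if there are $j\neq i$ and an $s$ formed from the coordinates with indices other than $i,j$, such that $x_i$ and $x_j$ both occur in $h(s,\cdot)$ and $x_i$ first occurs no later than $x_j$ does.

The implications back to (1) are Lemma \ref{l.count}.
\end{proof}

\subsection{Peano functions after Cicho\'n and Morayne}

\begin{theorem}\label{t.peano}
Statements (1) and (5) are equivalent.
\end{theorem}

Put $d=n+1$ and $N=d+m$. The letter $I$ ranges over the $d$-element subsets of $N$, and $y_I\in\R^d$ is the corresponding projection of $y\in\R^N$. The proof is a definable form of the theorem of \cite{cm}. Its main point is to replace $f_I$ by the closure of its graph, which is coded in $L$.

\begin{proof}[Proof of (1)$\implies$(5)]
Let $h$ be as in (4). Enumerate recursively all quadruples $(I_l,a_l,\sigma_l,k_l)$ with $a_l\in\mathbb Z^d$, $\sigma_l:d\to I_l$ and $k_l:N\setminus I_l\to\omega$. Let $D_l=[0,1]^d+(3l,0,\ldots,0)$. By gluing affine maps with bump functions we obtain a computable smooth $\psi:\R^d\to\R^N$ such that $\psi_{I_l}$ maps $D_l$ onto $a_l+[0,1]^d$. Define
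$$
f_j(t)=\begin{cases}
h\big((\psi_{\sigma_l(i)}(t))_{i<d},\,k_l(j)\big)&\text{if $t\in D_l$ and $j\notin I_l$,}\\
\psi_j(t)&\text{otherwise.}
\end{cases}
$$
This function is $\Sigma^1_2$, and near any point at least $d$ of its coordinates coincide with those of $\psi$. Applying (4) to the set of coordinates of $y\in\R^N$, we find an $l$ with $y\in f[D_l]$.
\end{proof}

\begin{proof}[Proof of (5)$\implies$(1)]
Let $\Gamma_I$ be the closure of the graph of $f_I$. The set of rational open boxes which meet this graph is $\Sigma^1_2$, hence constructible. So $\Gamma_I$ is coded in $L$ and has a dense sequence in $L$. For $(t,y)\in\Gamma_I$ and a $d\times d$ matrix $D$, consider the condition
\begin{multline}\label{eq.tangent}
(\forall\varepsilon>0)(\exists\delta>0)(\forall(t',y')\in\Gamma_I)\\
|t'-t|<\delta\implies|y'-y-D(t'-t)|\leq\varepsilon|t'-t|.
\end{multline}
The implication is a closed condition on $(t',y')$, so it may be tested on any dense subset of $\Gamma_I$. Testing on the graph shows that \eqref{eq.tangent} holds exactly when $y=f_I(t)$ and $D$ is the derivative of $f_I$ at $t$. Testing on the dense sequence then shows that the set
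$$
Z_I=\{f_I(t): f_I\text{ has a singular derivative at }t\}
$$
is $\Sigma^1_1$ in a constructible real.

The set $Z_I$ is null. To see this, let $E$ be a bounded set of points with singular derivative, and let $\varepsilon>0$. For $t\in E$, the image of the ball $B(t,5r)$ lies within distance $o(r)$ of a disc of radius $O(r)$ in a hyperplane. So for some $r_t<1$ the image of $B(t,5r_t)$ has outer measure at most $\varepsilon\lambda(B(t,r_t))$. Vitali's covering lemma gives disjoint balls $B(t,r_t)$ whose fivefold enlargements cover $E$. Thus $f_I[E]$ has outer measure $O(\varepsilon)$.

By Mycielski's theorem there is a perfect set $P$ such that no $d$-tuple of distinct points of $P$ lies in $\bigcup_IZ_I$. By Shoenfield's theorem we can take $P$ to be coded in $L$. Fix Borel injections $\iota_j:\R\to P$ for $j<N$, coded in $L$ and with disjoint ranges. Define an injection $y:\R^{d+1}\to\R^N$ by $y(x)_j=\iota_j(x_{\min(j,d)})$. For $i\leq d$, let $x\in A_i$ if there are $t$ and $I$ such that
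\begin{itemize}
\item $f(t)=y(x)$ and $i\notin\{\min(j,d):j\in I\}$;
\item $t$ is an isolated point of $\{t':(t',y(x)_I)\in\Gamma_I\}$.
\end{itemize}
These sets are $\Sigma^1_2$ in a constructible real. On a line parallel to the $i$th axis, $y(x)_I$ is constant for each permitted $I$. This leaves countably many choices for $t$, and $t$ determines $x$. So the line meets $A_i$ in a countable set.

Given any $x$, choose $t$ with $f(t)=y(x)$ and $I$ with $f_I$ differentiable at $t$. The derivative is invertible since $y(x)_I\notin Z_I$, so \eqref{eq.tangent} shows that $t$ is isolated in the required sense. Thus the $A_i$ cover $\R^{n+2}$, and Lemma \ref{l.count} applies.
\end{proof}

\subsection{Clouds and transcendence bases}
As in \cite{sch03}, a covering by clouds can be lifted to a Sierpi\'nski covering. The lifting below has an invariance which will be needed in \S\ref{s.noclouds}.

\begin{lemma}\label{l.lift}
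Suppose that $k\geq2$ clouds with centres in $L$ cover the plane. Then $\R^k$ is the union of sets $B_0,\ldots,B_{k-1}$, invariant under translation by all multiples of $(1,\ldots,1)$, such that each line parallel to the $i$th axis meets $B_i$ in a finite set. If the clouds are ordinal definable, or $\Sigma^1_2$ in a constructible real, then so are the $B_i$.
\end{lemma}

\begin{proof}
By merging clouds and adding empty ones, we may assume that the clouds $A_i$ have distinct centres $a_i$. By moving finitely many points from one cloud to another, we may assume that $a_i\notin A_i$. Let
$$
\Theta(u)=\sum_ie^{u_i}a_i\Big/\sum_ie^{u_i},\qquad B_i=\Theta^{-1}[A_i].
$$
On a line parallel to the $i$th axis, $\Theta$ is either constant with value $a_i$ or an injection into a line through $a_i$.
\end{proof}

The next result completes the proof of Theorem \ref{t.main}. The use of supports in a transcendence basis is familiar from algebraic colouring problems, see \cite{sch00}.

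\begin{theorem}\label{t.clouds}
Statement (6) implies (1). If there is a $\Sigma^1_2$ transcendence basis, then (1) implies (6).
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{l.lift} and \ref{l.count}.

For the second, let $\supp(t)$ be the least finite subset of the basis over which the real $t$ is algebraic. The relation $b\in\supp(t)$ is $\Sigma^1_2$, since it says that $t$ is algebraic over some finite subset $E$ of the basis but not over $E\setminus\{b\}$. Let $h$ be as in (4). We may assume that the range of each $h(s,\cdot)$ contains all reals algebraic over it.

Take the centres $a_i=(i,i^2)$, $i<n+3$. Let $Z$ be the union of the lines through two centres and the vertical lines through a centre. Each of these finitely many lines misses some centre and can be added to the cloud with that centre. So it suffices to cover $\R^2\setminus Z$.

For $p\notin Z$ let $t_i(p)$ be the slope of the line through $a_i$ and $p$, and let $S_i(p)=\supp(t_i(p))\cup\{0\}$. Put $p$ in $A_i$ if there are $s\in S_i(p)^{n+1}$ and $j\neq i$ such that $t_i(p)$ and $t_j(p)$ both occur in $h(s,\cdot)$, and $t_j(p)$ first occurs no later than $t_i(p)$ does. This is a $\Sigma^1_2$ definition. Once $t_i(p)$ is fixed there are finitely many possibilities for $s$, $j$ and $t_j(p)$, and two slopes determine $p$. Hence $A_i$ is a cloud with centre $a_i$.

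Let $p=(p_0,p_1)\notin Z$ and $S=\supp(p_0)\cup\supp(p_1)\cup\{0\}$. For $i\neq j$ we have $\Q(p_0,p_1)=\Q(t_i(p),t_j(p))$, and so $S=S_i(p)\cup S_j(p)$. Thus each element of $S$ is missing from at most one $S_i(p)$. Choose $s\in S^{n+1}$ such that the range of $h(s,\cdot)$ contains $S$, and hence all the slopes $t_i(p)$. Of the $n+3$ indices, at least two, say $i$ and $j$, are such that $S_i(p)$ and $S_j(p)$ contain every entry of $s$. Then $p\in A_i\cup A_j$.
\end{proof}

In the iterated Sacks model over $L$ we have $2^{\aleph_0}=\aleph_2$, and the degrees are linearly ordered (see \cite[\S2.2]{an}). Schilhan \cite{schi} proved that in this model every $\Sigma^1_1$ hypergraph on the reals has a $\Delta^1_2$ maximal independent set, so there is a $\Delta^1_2$ transcendence basis. Hence the number three in the theorem of \cite{tw} cannot be increased:

\begin{corollary}\label{c.sacks}
It is consistent that $2^{\aleph_0}=\aleph_2$ and four $\Sigma^1_2$ clouds with rational centres cover the plane.
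\end{corollary}

\subsection{A model without the covering by clouds}\label{s.noclouds}
We now prove Theorem \ref{t.noclouds}. Fix $n\geq1$ and work in $L$. For each $\Sigma^1_2$ formula which defines a cloud choose a centre, and let $K$ be a countable subfield of $\R$ containing the coordinates of these centres. Write $K^n$ as an increasing union of finite sets $F_j$, with $0\in F_0$ and $|F_0|\geq2$. A \emph{condition} is a compact set
$$
X(a,t)=\Big\{a+\sum_jt_ju_j: u_j\in F_j\text{ for all }j\Big\},
$$
where $a\in\R^n$, $t_j\in K\setminus\{0\}$ and $\sum_j|t_j|\diam F_j<\infty$. Conditions are ordered by inclusion. They have the following properties.

\begin{itemize}
\item[(Q1)] Every non-empty relatively open subset of a condition contains a condition.
\item[(Q2)] If $X$ is a condition and $0\in F\subseteq K^n$ is finite, then there are a condition $Y$ and an absolutely summable sequence of $t_j\in K\setminus\{0\}$ with $Y+\sum_jt_ju_j\subseteq X$ for all $u\in F^\omega$.
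\item[(Q3)] Suppose that the $Y_j$ are conditions, $t_j\in K\setminus\{0\}$, $t_jF_j+Y_{j+1}\subseteq Y_j$ and $\diam Y_{j+1}\leq2^{-j}$. Let $\{a\}=\bigcap_jY_j$ and $H_j=\sum_{i<j}t_iF_i$. Then $X(a,t)$ is a condition contained in every $H_j+Y_j$.
\end{itemize}

For (Q1), fix finitely many digits $u_j$ and reindex the rest. For (Q2), split a tail of the digits into those of even and of odd index. In (Q3) we have $|t_j|\diam F_j\leq\diam Y_j$ and $a+\sum_{j\leq i<k}t_iu_i\in Y_j$ for all $k\geq j$.

Given open dense sets $D_j$, we can arrange in (Q3) that the sets $b+Y_{j+1}$, $b\in H_{j+1}$, are disjoint and belong to $D_j$. By (Q1) they are predense below $X(a,t)$, and there are at most $\prod_{i\leq j}|F_i|$ of them. Let $G$ be generic and let $g\in\R^n$ be the point common to its members. It follows that every element of $\omega^\omega$ in $L[G]$ is $f(g)$ for some continuous $f\in L$ defined on a member of $G$. The same then holds for elements of $\R^\omega$. It also follows that the forcing has the Sacks property, so $2^\omega\cap L$ is not meagre in $L[G]$ (see \cite{bj}).

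The next lemma is an infinite analogue of the canonical Gallai theorem of \cite{dgpv}.

\begin{lemma}\label{l.linear}
If $f$ is a continuous real function on a condition $X$, then there are a condition $X'\subseteq X$ and a matrix $\pi$ over $K$ such that $f$ and $\pi$ factor through each other on $X'$.
\end{lemma}

\begin{proof}
Among the matrices through which $f$ factors on some subcondition, choose $\pi$ with maximal kernel $W\subseteq K^n$. Shrinking $X$, assume that $f$ factors through $\pi$ on $X$. We build a sequence as in (Q3), with $Y_0=X$, such that
\begin{equation}\label{eq.sep}
f[b+Y_j]\cap f[b'+Y_j]=\emptyset\quad\text{for $b,b'\in H_j$ with $\pi b\neq\pi b'$.}
\end{equation}
Then $X'=X(a,t)$ works, because if $\pi$ separates two of its points, it separates their sufficiently long partial sums.

Given $Y_j$, put $F=F_j$, and choose $t\in K\setminus\{0\}$ and a condition $Y$ with $tF+Y\subseteq Y_j$. An \emph{improvement} of $(t,Y)$ is a pair $(t+s,Y')$ with $s\in K$ and $Y'$ a condition such that $sF+Y'\subseteq Y$. An improvement shrinks each set $tu+Y$, $u\in F$. By first making $\diam Y<|t|\diam F$ we ensure that $t+s\neq0$.

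Let $b\in H_j$ and $u,u'\in F$ with $v=u-u'\notin W$. We claim that after some improvement, $f[b+tu+Y]$ and $f[b+tu'+Y]$ are disjoint. If not, then by continuity and (Q1),
$$
f(b+(t+s)u+z)=f(b+(t+s)u'+z)
$$
for every improvement and every $z\in Y'$. The case $s=0$ shows that $\varphi(z)=f(b+tu+z)$ equals $f(b+tu'+z)$ on $Y$. Therefore
\begin{equation}\label{eq.inv}
\varphi(z+su)=\varphi(z+su')\quad\text{whenever $z\in Y'$ and $sF+Y'\subseteq Y$.}
\end{equation}

Write $Y=X(c,r)$ and let $\pi'$ have kernel $W'=W+Kv$. Choose finite sets $\Lambda_i\subseteq K$ such that $(F_i-F_i)\cap W'\subseteq W+\Lambda_iv$. Choose even indices $j(0)<j(1)<\cdots$ with $F_{j(i)}\supseteq F_i+\Lambda_i(F-u')$. Let them increase so fast that two points of the condition
$$
Z=\Big\{c+\sum_ir_{j(i)}x_i:x_i\in F_i\Big\}\subseteq Y
$$
have the same image under $\pi'$ only if corresponding digits $x_i$ are congruent modulo $W'$.

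Consider two such points $z_0+r_{j(i)}x$ and $z_0+r_{j(i)}x'$ which differ only in the $i$th digit. Take $\lambda\in\Lambda_i$ with $x-x'-\lambda v\in W$. We can apply \eqref{eq.inv} to $s=\lambda r_{j(i)}$ and $z=z_0+r_{j(i)}(x'-\lambda u')$, with $Y'=X(z,(r_{2l+1})_l)$. This gives
$$
\varphi(z_0+r_{j(i)}x')=\varphi(z_0+r_{j(i)}(x'+\lambda v))=\varphi(z_0+r_{j(i)}x),
$$
where the second equality holds because $\varphi$ factors through $\pi$. Changing one digit at a time and using continuity, we see that $\varphi$ factors through $\pi'$ on $Z$. So $f$ factors through $\pi'$ on $b+tu+Z$, against the maximality of $W$. This proves the claim.

Apply the claim to all triples $(b,u,u')$ in turn, shrink $Y$, and let $(t_j,Y_{j+1})$ be the resulting pair $(t,Y)$. To check \eqref{eq.sep}, suppose that $\pi(b+tu)\neq\pi(b'+tu')$. If $\pi b\neq\pi b'$, use the previous stage. Otherwise $u-u'\notin W$ and $f[b'+tu'+Y]=f[b+tu'+Y]$, so the claim has taken care of this pair.
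\end{proof}

By Lemma \ref{l.linear} and \eqref{eq.factor}, every real of $L[G]$ has the degree of $\pi g$ for some matrix $\pi$ over $K$. Among any $n+1$ subspaces of $K^n$, one is contained in the sum of the others. Applying this to row spaces shows that $L[G]$ satisfies (1).

\begin{lemma}\label{l.hom}
The following hold in $L[G]$ for every $v\in K^n$.

(a) An ordinal definable set which contains $g$ also contains $g+tv$ for infinitely many $t\in K$.

(b) Let $\Phi$ be an ordinal definable function from $\R^n$ to countable sets of reals. Then there are $s,s'\in\R\cap L$ with $s-s'\notin\Phi(g+sv)\cup\Phi(g+s'v)$.
\end{lemma}

\begin{proof}
Translation by $c\in\R^n\cap L$ is an automorphism of the forcing. So if $X$ forces a statement about $g$ with parameters in $L$, and $Y+c\subseteq X$ for some $Y\in G$, then the statement is true of $g+c$. By (Q2) and genericity, for each $X\in G$ there are $Y\in G$ and an absolutely summable sequence $(t_j)\in L$ in $K\setminus\{0\}$ such that $Y+s(\epsilon)v\subseteq X$ for all $\epsilon\in2^\omega$, where $s(\epsilon)=\sum_j\epsilon_jt_j$. This proves (a).

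For (b), choose $X\in G$ and a sequence of continuous functions $f_k:X\to\R$ in $L$ such that $X$ forces $\Phi(\dot g)\subseteq\{f_k(\dot g):k\in\omega\}$. Then the same inclusion holds at $g+s(\epsilon)v$ for each constructible $\epsilon$. The set of $(\epsilon,\epsilon')$ with
$$
s(\epsilon)-s(\epsilon')=f_k(g+s(\epsilon)v)
$$
is closed. It is nowhere dense, since changing one digit of $\epsilon'$ changes only the left side. The same is true with $f_k(g+s(\epsilon')v)$ on the right. As the constructible pairs form a non-meagre set, one of them avoids all these sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.noclouds}]
Suppose that in $L[G]$ the plane is covered by $n+3$ ordinal definable clouds with centres in $L$, and take $B_0,\ldots,B_{n+2}$ from Lemma \ref{l.lift}. Let $e_0,\ldots,e_{n-1}$ be the standard basis of $\R^n$ and let $v$ be its sum. For $x\in\R^n$ put
$$
P(x;q,q',r,r')=(x_0+q,\,x_0+q',\,r,\,r',\,x_1,\ldots,x_{n-1})\in\R^{n+3}.
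$$
The set
$$
\Phi(x)=\{r:(\exists q\in K)\ P(x;q,0,r,0)\in B_2\text{ or }P(x;q,0,0,-r)\in B_3\}
$$
is countable. By Lemma \ref{l.hom}(b) there are $s,r\in L$ such that, with $y=g+sv$, we have $r\notin\Phi(y)\cup\Phi(y-rv)$.

Let $q\in K$ and $p_q=P(y;q,0,r,0)$. Then $p_q\notin B_2$. Also $p_q\notin B_3$, because $p_q-(r,\ldots,r)=P(y-rv;q,0,0,-r)$. For $1\leq i<n$ we have $p_q\notin B_{3+i}$, since otherwise Lemma \ref{l.hom}(a), applied to $e_i$, would give infinitely many points of $B_{3+i}$ on a line parallel to its axis. Hence $p_q\in B_0\cup B_1$.

Now consider the finite sets
$$
\Psi(x)=\{q\in K:P(x;q,0,r,0)\in B_0\text{ or }P(x;0,-q,r,0)\in B_1\}.
$$
Since $p_q=P(y+qe_0;0,-q,r,0)$, every $q\in K$ lies in $\Psi(y)\cup\Psi(y+qe_0)$. But $\Psi(y)\in L$, so Lemma \ref{l.hom}(a) gives infinitely many $q\in K$ with $\Psi(y+qe_0)=\Psi(y)$. They all lie in the finite set $\Psi(y)$, a contradiction.

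Finally let $n\geq3$. By Lemma \ref{l.hom}(a) the coordinates of $g$ are linearly independent over $K$, so $p=(g_0/g_2,g_1/g_2)$ is defined and is not in $K^2$. Suppose that $p$ lies in a $\Sigma^1_2$ cloud $A$ with centre in $L$. That a given $\Sigma^1_2$ formula defines a cloud with centre $a$ is a $\Pi^1_2$ property of $a$. So by Shoenfield's theorem and the choice of $K$, the cloud $A$ has a centre $a\in K^2$. Lemma \ref{l.hom}(a), applied to the vector $(a,1,0,\ldots,0)$, shows that $(g_2p+ta)/(g_2+t)\in A$ for infinitely many $t$. These are distinct points on a line through $a$, a contradiction.
\end{proof}

\subsection{Small breadth and a large continuum}
A \emph{closure system} on a set $\Omega$ is a family $\C$ of subsets of $\Omega$ which contains $\Omega$ and is closed under intersections. Write $\cl(A)$ for the least member of $\C$ containing $A$, and $\C_A=\{C\cap A:C\in\C\}$.

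\begin{theorem}\label{t.degrees}
In $L$, let $\C$ be a closure system on $\Omega$ such that for every countable $A\subseteq\Omega$:
\begin{itemize}
\item[(i)] $|\cl(A)|\leq\aleph_1$;
\item[(ii)] $\C_A$ is countable and has no infinite descending chain.
\end{itemize}
Then a proper $\aleph_2$-c.c.\ forcing adds a family of reals $x=(x_\alpha)_{\alpha\in\Omega}$ with the following properties, where $A,B$ range over the subsets of $\Omega$ which are countable in $L$.
\begin{itemize}
\item[(a)] Every real has the same degree as some $x\res A$.
\item[(b)] $x\res A\in L[x\res B]$ if and only if $A\subseteq\cl(B)$.
\end{itemize}
\end{theorem}

The proof requires several lemmata, all proved in $L$. The letters $A,B$ denote countable subsets of $\Omega$, and $\Ba=\omega^\omega$.

An \emph{$A$-table} is a non-empty set with equivalence relations $\sim_\alpha$, $\alpha\in A$, such that for all $u,v$ the \emph{agreement set}
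$$
\ag(u,v)=\{\alpha\in A:u\sim_\alpha v\}
$$
belongs to $\C_A$. We write $u\sim_Cv$ for $C\subseteq\ag(u,v)$. A product of $A$-tables, with the relations defined coordinatewise, is an $A$-table. If $A\subseteq B$, a $B$-table becomes an $A$-table by forgetting relations.

A map $e$ is a \emph{homomorphism} if $\ag(e(u),e(v))\supseteq\ag(u,v)$ for all $u,v$, and an \emph{isometry} if equality always holds. Isometries need not be injective. We use the same words for maps into $\Ba^A$, where $y\sim_\alpha y'$ means $y(\alpha)=y'(\alpha)$.

An \emph{$A$-cube} is a product $\prod_{k\in\omega}T_k$ of finite $A$-tables, with the product topology, such that every finite $A$-table has an isometry into infinitely many $T_k$. Cubes exist by (ii). Tails of cubes are cubes, and so is the product of a finite table and a cube. By sending factors into distinct late factors and fixing the remaining coordinates, we obtain:
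\begin{itemize}
\item[($*$)] Every countable product of finite $A$-tables has a continuous isometry into every non-empty open subset of an $A$-cube.
\end{itemize}

A \emph{chart} is a continuous isometry from an $A$-cube into $\Ba^A$. Its range is a \emph{condition} with \emph{support} $A$. If $X$ has support $A$ and $Y$ has support $B$, let $Y\leq X$ mean that $A\subseteq B$ and $Y\res A\subseteq X$. This defines the forcing $\mathbb P$. We write $X(\alpha)$ for the projection of $X$ to the coordinate $\alpha$.

By ($*$), every non-empty relatively open subset of a condition contains a condition. Moreover, a condition $X$ with support $A$ has an extension with any support $B\supseteq A$. Indeed, take a $B$-cube $V$ and use ($*$) to map it into $X$ by a continuous isometry of $A$-tables. For $\beta\in B\setminus A$, let the $\beta$th coordinate of the image of $v$ list the $\sim_\beta$-classes of $v(0),v(1),\ldots$.

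It follows by compactness that a generic filter $G$ determines a unique $x\in\Ba^\Omega$ such that $x\res A\in X$ whenever $X\in G$ has support $A$.

\begin{lemma}\label{l.cc}
$\mathbb P$ has the $\aleph_2$-c.c.
\end{lemma}

\begin{proof}
Given $\aleph_2$ conditions, we may assume by CH that their supports form a $\Delta$-system with root $R$. By (i), we may assume that each support meets $\cl(R)$ exactly in $R$. By CH again, two of the conditions, $X$ and $X'$ with supports $A$ and $A'$, are isomorphic over $R$: some bijection $\sigma:A\to A'$ fixes $R$ pointwise and carries $\C_A$ to $\C_{A'}$ and $X$ to $X'$.

Let $V=\prod_kT_k$ be an $(A\cup A')$-cube. For $\alpha\in A$ define an equivalence relation on $T_k^*=T_k\times2$ by
\begin{align*}
(u,0)\sim_\alpha(v,0)&\iff u\sim_\alpha v,\\
(u,1)\sim_\alpha(v,1)&\iff u\sim_{\sigma(\alpha)}v,\\
(u,0)\sim_\alpha(v,1)&\iff\alpha\in R\text{ and }u\sim_\alpha v.
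\end{align*}
Since $R\in\C_A$, this makes $T_k^*$ an $A$-table. By ($*$) there is a continuous isometry $e:\prod_kT_k^*\to X$. For $v\in V$ let $v^i=((v(k),i))_k$, and put
$$
\theta(v)(\alpha)=e(v^0)(\alpha),\qquad\theta(v)(\sigma(\alpha))=e(v^1)(\alpha)\qquad(\alpha\in A).
$$
The two clauses agree on $R$, as $v^0\sim_Rv^1$. So $\theta$ is a chart whose range extends both $X$ and $X'$.
\end{proof}

If $H$ is a finite table, an \emph{$H$-chart} is a chart $\theta:H\times U\to\Ba^A$ where $U$ is an $A$-cube. Its \emph{pieces} are the conditions $X_s=\theta[\{s\}\times U]$, $s\in H$. Note that
\begin{equation}\label{eq.pieces}
X_s(\alpha)\text{ and }X_{s'}(\alpha)\text{ are equal if $s\sim_\alpha s'$, and disjoint otherwise.}
\end{equation}
Likewise, two pieces are equal if $s\sim_As'$ and disjoint otherwise.

\begin{lemma}\label{l.refine}
Let $A\subseteq B$, let $H$ be a finite $B$-table, and let $\theta$ be an $H$-chart with support $A$ and pieces $X_s$. Suppose that $Y\leq X_{s_0}$ has support $B$. Then there is an $H$-chart with support $B$ and pieces $Y_s\leq X_s$ such that $Y_{s_0}=Y$.
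\end{lemma}

\begin{proof}
Let $\eta:V\to Y$ be a surjective chart. For $v\in V$ choose $u$ with $\theta(s_0,u)=\eta(v)\res A$, and set $\theta'(s,v)\res A=\theta(s,u)$. Any two choices of $u$ are $\sim_A$-equivalent, so this is well defined. It has compact graph, so it is continuous, and it is an isometry of $A$-tables.

For $\beta\in B\setminus A$, give the $\sim_\beta$-classes of $H$ distinct integer labels larger than all the values $\eta(v)(\beta)(0)$. Let $\theta'(s,v)(\beta)=\eta(v)(\beta)$ if $s\sim_\beta s_0$. Otherwise let it be $\eta(v)(\beta)$ prefixed by the label of the class of $s$. Then $\theta'$ is as required.
\end{proof}

We next describe fusion. Fix an $A$-cube $U=\prod_kT_k$ and put $H_k=\prod_{i<k}T_i$. A \emph{fusion sequence} consists of an $H_k$-chart for each $k$, with pieces $X_s$ and with supports $A_k$ increasing to $A$, such that
\begin{itemize}
\item[(F1)] $X_{s^\frown t}\leq X_s$ for $s\in H_k$ and $t\in T_k$;
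\item[(F2)] $\max_{s\in H_k}\diam X_s(\alpha)\to0$ for each $\alpha\in A$.
\end{itemize}
For $u\in U$, let $\theta(u)(\alpha)$ be the point common to the sets $X_{u\restriction k}(\alpha)$ with $\alpha\in A_k$. By (F2) and \eqref{eq.pieces}, $\theta$ is a chart. By compactness, $\theta(u)\res A_k\in X_{u\restriction k}$ for all $k$. The range $Y$ of $\theta$ is the \emph{fusion}.

For each $k$, the set $\{X_s:s\in H_k\}$ is predense below $Y$. Indeed, any $Z\leq Y$ is covered by the finitely many closed sets $\{z\in Z:z\res A_k\in X_s\}$, and one of these has non-empty interior in $Z$.

To pass from an $H_k$-chart on $H_k\times V$ to an $H_{k+1}$-chart with the same support, compose it with a continuous isometry $T_k\times V\to V$. We call this \emph{splitting}. It gives (F1). By ($*$) the isometry can have arbitrarily small range, and we always use this freedom to secure (F2).

\begin{lemma}\label{l.proper}
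Let $M$ be a countable elementary submodel of a large $H(\kappa)$ with $\C,\mathbb P\in M$, let $X\in\mathbb P\cap M$, and let $A=M\cap\Omega$. Then there is an $(M,\mathbb P)$-generic $Y\leq X$ with support $A$ such that:
\begin{itemize}
\item[(a)] each $y\in Y$ is the family of reals determined by some filter on $\mathbb P\cap M$ which contains $X$ and is generic over $M$;
\item[(b)] for each name $\dot z\in M$ for an element of $2^\omega$ there is a continuous $f:Y\to2^\omega$ with $Y\Vdash\dot z=f(\dot x\res A)$.
\end{itemize}
In particular, $\mathbb P$ is proper.
\end{lemma}

\begin{proof}
Take an $A$-cube $\prod_kT_k$ whose factors are sets of integers. If $B\in M$ is countable, then $B\subseteq A$, and $\C_B\subseteq M$ by (ii). So each $T_k$, viewed as a $B$-table, belongs to $M$.

Let $D_k$ enumerate the open dense sets in $M$. We build a fusion sequence of charts in $M$, starting from a chart for $X$. At step $k$ we split, and then apply Lemma \ref{l.refine} in $M$ once for each $s\in H_{k+1}$, so as to put every piece $X_s$ in $D_k$. By density the supports increase to $A$. The fusion $Y$ is $(M,\mathbb P)$-generic by the predensity just noted.

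For (a), the point $\theta(u)$ is determined by the filter generated by the $X_{u\restriction k}$. For (b), given $i$, there is a $k$ such that all the pieces $X_s$, $s\in H_k$, decide $\dot z(i)$. They induce a partition of $Y$ into clopen sets, and we define $f(y)(i)$ accordingly.
\end{proof}

The construction in the next proof is modelled on Pudl\'ak's method of representing lattices by graphs \cite{pud}.

\begin{lemma}\label{l.interp}
Let $\varphi$ be a function on an $A$-cube $U$. Let $t\neq t'$ be points of a finite $A$-table $T$, and let $D=\ag(t,t')$. Suppose that $\varphi(\psi(t))=\varphi(\psi(t'))$ for every homomorphism $\psi:T\to U$. Then there is a continuous isometry $e:U\to U$ such that $\varphi\circ e$ is constant on $\sim_D$-classes.
\end{lemma}

\begin{proof}
Say that $u$ is \emph{linked} to $v$ in a table $S$ if there are homomorphisms $\psi_1,\psi_2,\psi_3:T\to S$ with
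$$
u=\psi_1(t),\quad\psi_1(t')=\psi_2(t),\quad\psi_2(t')=\psi_3(t),\quad\psi_3(t')=v.
$$
Constant maps link each point to itself. Let $u\sim_Dv$ be distinct points of a finite table $S$. Attach three copies of $T$ to $S$, identifying points exactly as in the display. This gives a cycle of four blocks, each sharing one point, a \emph{joint}, with each of its two neighbours. On the union, let $\sim_\alpha$ be the equivalence relation generated by the relations $\sim_\alpha$ of the blocks.

Given points $y,y'$, choose blocks containing them, and a copy $T'$ of $T$ other than the chosen blocks. If a $\sim_\alpha$-path from $y$ to $y'$ crosses $T'$ from one joint to the other, then $\alpha\in D$. In that case every block relates its two joints, and the path can go round the other way. So $T'$ can be ignored.

The remaining blocks form a chain. Let $y=z_0,z_1,\ldots,z_r=y'$ be the route through its joints from the first chosen block to the second. Then $\ag(y,y')=\bigcap_i\ag(z_i,z_{i+1})$, with each term computed in its own block. Thus the union is an $A$-table, agreement sets within each block are unchanged, and $u$ is linked to $v$.

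By repeating this, we extend any finite table $S$ to a finite table $S'$ in which all $\sim_D$-equivalent pairs from $S$ are linked. Write $U=\prod_kS_k$ and take a continuous isometry $e:\prod_kS_k'\to U$. If $u\sim_Dv$ in $U$, then $u$ is linked to $v$ in $\prod_kS_k'$, coordinate by coordinate. So $e(u)$ is linked to $e(v)$ in $U$, and $\varphi(e(u))=\varphi(e(v))$. The restriction of $e$ to $U$ is as required.
\end{proof}

\begin{lemma}\label{l.canon}
Let $X$ be a condition with support $A$ and let $f:X\to2^\omega$ be continuous. There are a condition $Y\subseteq X$ and a set $C\in\C_A$ such that for all $y,y'\in Y$,
$$
f(y)=f(y')\iff y\res C=y'\res C.
$$
\end{lemma}

\begin{proof}
By (ii) there is a minimal $C\in\C_A$ such that $f$ factors through $y\mapsto y\res C$ on some condition contained in $X$. Replace $X$ by that condition. It suffices to build a fusion sequence below $X$, with constant support $A$, such that
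\begin{equation}\label{eq.sep2}
f[X_s]\cap f[X_{s'}]=\emptyset\quad\text{for $s,s'\in H_k$ with $s\not\sim_Cs'$.}
\end{equation}

Suppose this holds for $k$. Put $T=T_k$ and split, obtaining a chart $\theta:H_k\times T\times V\to X$. Consider $(s,t)\not\sim_C(s',t')$. If $s\not\sim_Cs'$, the two pieces already have disjoint images. If $s\sim_Cs'$, the pieces indexed by $(s',t')$ and $(s,t')$ have the same image, and this holds for any chart into $X$. So we need only separate, one pair after another, pieces indexed by $(s,t)$ and $(s,t')$ with $t\not\sim_Ct'$.

We claim that there is a homomorphism $\psi:T\to V$ with
\begin{equation}\label{eq.split}
f(\theta(s,t,\psi(t)))\neq f(\theta(s,t',\psi(t'))).
\end{equation}
Suppose not. Constant homomorphisms show that $f(\theta(s,t,\cdot))$ and $f(\theta(s,t',\cdot))$ are the same function $\varphi$ on $V$. So Lemma \ref{l.interp} applies, and gives $e$ such that $\varphi\circ e$ is constant on $\sim_D$-classes, where $D=\ag(t,t')$. It is also constant on $\sim_C$-classes.

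Now consider the three-point table $\{a,b,c\}$ with $\ag(a,b)=C$, $\ag(b,c)=D$ and $\ag(a,c)=C\cap D$. The function $\varphi\circ e$ is constant on every homomorphic image of it. A second use of Lemma \ref{l.interp} gives $e'$ such that $\varphi\circ e\circ e'$ is constant on $\sim_{C\cap D}$-classes. Hence $f$ factors through restriction to $C\cap D$ on the range of the chart $\theta(s,t,e(e'(\cdot)))$. As $C\not\subseteq D$, this contradicts the minimality of $C$, and the claim is proved.

By continuity, for large $l$ the inequality \eqref{eq.split} persists when $\psi(t)$ and $\psi(t')$ are changed arbitrarily beyond their first $l$ coordinates. Let $V'$ be the corresponding tail of $V$, and replace $\theta$ by the chart
$$
\theta'(r,\tau,w)=\theta\big(r,\tau,(\psi(\tau)\res l)^\frown w\big)\qquad(r\in H_k,\ \tau\in T,\ w\in V').
$$
This is an isometry because $\psi$ is a homomorphism. It separates the two given pieces. It also shrinks every piece, so earlier separations are kept. After finitely many steps we have \eqref{eq.sep2} for $k+1$.
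\end{proof}

\begin{proof}[Proof of Theorem \ref{t.degrees}]
Lemmas \ref{l.cc} and \ref{l.proper} show that $\mathbb P$ is proper and $\aleph_2$-c.c. Part (a) follows by density from Lemma \ref{l.proper}(b), Lemma \ref{l.canon} and \eqref{eq.factor}.

Suppose that $A\subseteq\cl(B)$, and take $X\in G$ whose support contains $A\cup B$. Agreement sets in $X$ are traces of members of $\C$, so points of $X$ which agree on $B$ agree on $A$. By \eqref{eq.factor}, $x\res A\in L[x\res B]$.

Conversely, let $\alpha\notin\cl(B)$, and regard $x\res B$ as a real by means of a fixed enumeration of $B$. Suppose that some $X$ forces $\dot x_\alpha$ to be the $\xi$th element of $L[\dot x\res B]$. Apply Lemma \ref{l.proper} to a model $M$ containing all these objects, and let $\bar\xi$ be the image of $\xi$ under the transitive collapse of $M$. By part (a) of that lemma, the forcing theorem and the absoluteness of relative constructibility, $y(\alpha)$ is the $\bar\xi$th element of $L[y\res B]$ for every $y\in Y$. So $y\res B$ determines $y(\alpha)$ on $Y$. But by ($*$), applied to a two-point table, $Y$ contains two points whose agreement set is $\cl(B)\cap M$. They agree on $B$ and differ at $\alpha$, a contradiction.
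\end{proof}

It remains to find a suitable closure system. Semilattices of the required size and breadth were constructed by Wehrung \cite{weh}. We use instead a variant of Kuratowski's construction \cite{kur}, adding closure under countable suprema in order to obtain (ii).

\begin{proof}[Proof of Theorem \ref{t.sharp}]
For $n=0$ take $L$ itself. Let $n\geq1$ and work in $L$. Put $\Omega=\omega_{n+1}$, and for $\omega_1\leq\gamma<\omega_{n+1}$ fix an injection $e_\gamma:\gamma\to|\gamma|$. Let $\C$ consist of the sets $C\subseteq\Omega$ such that
\begin{itemize}
\item $\omega_1\subseteq C$;
\item the supremum of each countable subset of $C$ belongs to $C$;
\item if $\gamma\in C\setminus\omega_1$ and $\alpha<\gamma$, then $\alpha\in C$ if and only if $e_\gamma(\alpha)\in C$.
\end{itemize}
This is a closure system. The subsets of an infinite set $E$ of ordinals have only $|E|$ suprema, so closing a countable set in $\omega_1$ steps proves (i).

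We prove (ii) for countable $A\subseteq\omega_k$ by induction on $k=1,\ldots,n+1$. For $k=1$ we have $\C_A=\{A\}$. Let $k>1$ and $C\in\C$. There are countably many possibilities for $\gamma=\sup(C\cap A)$, and $\gamma\in C$. If $\gamma<\omega_1$, then $C\cap A=\omega_1\cap A$. Otherwise put $A_\gamma=e_\gamma[A\cap\gamma]\subseteq\omega_{k-1}$. Then
$$
C\cap A=(A\cap\{\gamma\})\cup e_\gamma^{-1}[C\cap A_\gamma].
$$
So the members of $\C_A$ with supremum $\gamma$ embed, with their order, in $\C_{A_\gamma}$. Hence $\C_A$ is countable. Along a descending chain the supremum is eventually constant, so there is no infinite descending chain.

Next, among any $k$ distinct elements of $\omega_k$, where $1\leq k\leq n+1$, one is in the closure of the others. This is clear if one of them is countable, and in particular for $k=1$. Otherwise let $\gamma$ be the largest and let $E$ be the set of the others. By induction, applied to $e_\gamma[E]\subseteq\omega_{k-1}$, there is $\alpha\in E$ with $e_\gamma(\alpha)\in\cl(e_\gamma[E\setminus\{\alpha\}])$. The closure of $\{\gamma\}\cup(E\setminus\{\alpha\})$ then contains $e_\gamma(\alpha)$, and hence $\alpha$.

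Pass to the extension given by Theorem \ref{t.degrees}, which preserves cardinals. If (1) failed there, we would have sets $A_0,\ldots,A_n$ and points $\alpha_i\in A_i\setminus\cl(\bigcup_{j\neq i}A_j)$. These points contradict the previous paragraph. So (1)--(5) hold, and (2) gives $2^{\aleph_0}\leq\aleph_{n+1}$. On the other hand, the sets $\cl(\{\alpha\})$ have size $\aleph_1$ and cover $\omega_{n+1}$. So there are $\aleph_{n+1}$ of them, and the reals $x_\alpha$ have $\aleph_{n+1}$ different degrees. Thus $2^{\aleph_0}=\aleph_{n+1}$.
\end{proof}

\begin{remark}
Theorem \ref{t.sharp} gives the optimal bound on the continuum for (1)--(5) and all $n$. For (6) we know that the bound is attained only when $n\leq1$, by Corollary \ref{c.sacks}. It would be attained for every $n$ if the models of Theorem \ref{t.sharp} had a $\Sigma^1_2$ transcendence basis, but we have not been able to decide whether they do. We have also not considered higher analogues of the remaining item of \cite[Theorem 1.1]{tw}, the equivalence of Banach and Trzeciakiewicz.
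\end{remark}

\end{document}
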